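\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[body={15cm,22cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{r_\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp tails of correctors without moment assumptions]{Sharp tail exponents of correctors for the random conductance model without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

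\begin{document}

\begin{abstract}
We consider i.i.d.\ conductances on $\Z^d$, $d\ge2$, with an arbitrary law on $(0,\infty)$. We prove that spatial averages of the corrector gradient obey the central limit scaling with stretched exponential moments, whatever the tails of the law. Every stretching exponent below $1$ is admissible if $d=2$, and every exponent below $2/3$ if $d\ge3$. For the flux corrector the thresholds are $1$ and $2/5$. All these thresholds are optimal for every law with polynomial tails at zero and infinity. For uniformly elliptic conductances we obtain exactly Gaussian bounds.

\medskip\noindent
{\sc MSC-class:} 35R60, 35B27, 60K37, 60E15
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We first describe what is known about the tails of corrector averages. We then state our results, relate them to earlier work, and outline the proof.

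\subsection{Tails of corrector averages}

The corrector $\phi$ of a random network is the sublinear function that one adds to a coordinate to make it harmonic. Rates of homogenization are governed by the spatial averages of its gradient. For independent conductances these should decay as in the central limit theorem (CLT), so the natural quantity is
\[
\Cc_R:=R^{d/2}\Big|\fint_{B_R}\nabla\phi\Big| .
\]
We ask how heavy the tail of $\Cc_R$ can be, uniformly in $R$, when the conductance $a$ is not bounded away from zero and infinity.

Gloria and Qi \cite{GQ} proved that, for $\gamma$ large, $\gamma$ moments of $a$ and $a^{-1}$ yield $\gamma/C_1$ moments of $\Cc_R$. They expect this linear relation to be optimal, as it is for $d=1$, and they single out the best constants as the main open issue. We show that for $d\ge2$ the integrability of $\Cc_R$ is not limited by that of $a$, and we identify the correct tail exponent.

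\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Conductances & Bounded in $L^1$, uniformly in $R$ & Reference\\
\hline
uniformly elliptic & $\exp(\Cc_R^s)$ for $s<2$ & \cite{AKM,GO}\\
supercritical, in $\{0\}\cup[\lambda,1]$ & $\exp(\Cc_R^s)$ for some $s>0$ & \cite{Da}\\
$\E[a^\gamma+a^{-\gamma}]<\infty$, $\gamma$ large & $\Cc_R^{\gamma/C_1}$ & \cite{GQ}\\
\hline
uniformly elliptic & $\exp(\Cc_R^2/C)$ & Theorem \ref{th:main}\\
any law on $(0,\infty)$, $d=2$ & $\exp(\Cc_R^s)$ for $s<1$ (sharp) & Theorems \ref{th:main}, \ref{th:low}\\
any law on $(0,\infty)$, $d\ge3$ & $\exp(\Cc_R^s)$ for $s<\frac23$ (sharp) & Theorems \ref{th:main}, \ref{th:low}\\
\hline
\end{tabular}
\end{center}

\noindent (The first two lines are stated in the cited papers for slightly different averages, and the first one in the continuum.)

The heuristics are as follows. A single extreme edge is harmless, because the potential drop across it and the current through it are controlled by the surrounding edges. The worst defect is a long, highly conducting wire. A wire of length $n$ has probability $e^{-n}$, up to logarithms in the exponent. It perturbs the energy by about $n^2$ if $d=2$ and $n^3$ if $d\ge3$, and $\Cc_R$ can be as large as the square root of this perturbation.

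\subsection{Assumptions and main results}

Let $d\ge2$ and let the conductances $(a_e)$ of the edges of $\Z^d$ be i.i.d.\ with values in $(0,\infty)$. We assume nothing else. Fix $M\ge1$ such that
\begin{equation}\label{eq:M}
\P\big(a\notin[M^{-1},M]\big)\le\eps_d,
\end{equation}
where $\eps_d>0$ depends only on $d$ and is chosen in Appendix \ref{app:radii}. Such an $M$ exists for every law. The corrector $\phi_i$, its flux $q_i$ and the flux corrector $\sigma_i$ are defined by
\begin{equation}\label{eq:cor}
q_i=a(\nabla\phi_i+\vec e_i),\qquad \nabla^*\cdot q_i=0,\qquad -\Delta\sigma_{ijk}=\nabla_jq_{ik}-\nabla_kq_{ij}.
\end{equation}

\begin{lemma}\label{lem:exist}
Up to additive constants, \eqref{eq:cor} has a unique solution such that $\nabla\phi_i$ and $\nabla\sigma_{ijk}$ are stationary, integrable and centred, and $\E[q_i\cdot(\nabla\phi_i+\vec e_i)]<\infty$.
\end{lemma}

In particular, under the assumptions of \cite{GQ} these are the correctors studied there. Write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and set
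\[
(\alpha_d,\beta_d):=(1,1)\quad\text{if }d=2,\qquad (\alpha_d,\beta_d):=(\tfrac32,\tfrac52)\quad\text{if }d\ge3 .
\]

\begin{theorem}\label{th:main}
There is $C=C(d,M)$ such that, for all $p\ge3$ and $R\ge1$,
\[
\Big\|R^{d/2}\fint_{B_R}\nabla\phi\Big\|_p\le Cp^{\alpha_d}\log^Cp,\qquad
\Big\|R^{d/2}\fint_{B_R}\nabla\sigma\Big\|_p\le Cp^{\beta_d}\log^Cp .
\]
Both norms are at most $C\sqrt p$ if $R\ge p^C$. If $a\in[M^{-1},M]$ almost surely, they are at most $C\sqrt p$ for all $R\ge1$.
\end{theorem}

The exponents cannot be improved, even for laws with as many finite moments as one likes.

\begin{theorem}\label{th:low}
Assume that, for some $\gamma\ge1$ and all large $t$, both $\P(a>t)$ and $\P(a^{-1}>t)$ lie in $[t^{-\gamma},t^{-1/\gamma}]$. Then there is $C$ such that, for all large $p$,
\[
\sup_{R\ge1}\Big\|R^{d/2}\fint_{B_R}\nabla\phi\Big\|_p\ge\frac{p^{\alpha_d}}{\log^Cp},\qquad
\sup_{R\ge1}\Big\|R^{d/2}\fint_{B_R}\nabla\sigma\Big\|_p\ge\frac{p^{\beta_d}}{\log^Cp}.
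\]
\end{theorem}

Thus $\sup_R\E[\exp(\Cc_R^s)]$ is finite for every law if $s<1/\alpha_d$, and infinite for every law with polynomial tails if $s>1/\alpha_d$. We do not determine the power of the logarithm, and the endpoint $s=1/\alpha_d$ is left open. The restriction $d\ge2$ is necessary, since $\nabla\phi=a^{-1}/\E[a^{-1}]-1$ when $d=1$. We also obtain growth bounds.

\begin{corollary}\label{cor}
Let $\mu_2(x)=\log(2+|x|)$ and $\mu_d(x)=1$ for $d\ge3$. There is $C=C(d,M)$ such that, for all $p\ge3$ and $x\in\Z^d$,
\begin{align*}
\|\phi(x)-\phi(0)\|_p&\le Cp\log^Cp+C\sqrt{p\,\mu_d(x)},\\
\|\sigma(x)-\sigma(0)\|_p&\le Cp^{\beta_d}\log^Cp+C\sqrt{p\,\mu_d(x)} .
\end{align*}
If $d\ge3$, then $\phi$ and $\sigma$ can be chosen stationary and centred, with the same bounds.
\end{corollary}

\subsection{Earlier work and strategy of the proof}

The closest result is \cite[Theorem 1]{GQ}, which sharpens work of Andres and Neukamm \cite{AN}. For $d\ge2$ it is contained in Theorem \ref{th:main}. Indeed, after dividing $a$ by $\E[a^{d+1}]^{1/(d+1)}$, Markov's inequality bounds $M$ in terms of the ellipticity ratio $\Lambda$ of \cite{GQ}. The estimate of that paper therefore holds with $C_0=3$ and $C_1=C_2=1$, and the order of the moment is no longer tied to $\gamma$.

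Other quantitative results for degenerate coefficients \cite{AK,BK,CGQ} allow correlations, but assume integrability of the coefficients or of their coarse-grained versions. Our proof relies on independence. On supercritical percolation clusters, Armstrong and Dario \cite{AD} and Dario \cite{Da} obtain a small, unspecified stretching exponent. Their conductances may vanish, which we do not allow, but are otherwise uniformly elliptic. For uniformly elliptic coefficients with finite range of dependence, the best bound known to us is due to Gloria and Otto and is Gaussian up to a logarithmic correction (see \cite{GO} and the table in \cite[Section 1.1]{GQ}). Theorem \ref{th:main} removes that correction in the i.i.d.\ lattice case.

At the qualitative level it is well known that i.i.d.\ conductances need no moment condition \cite{ABDH,BP,Mat}. We borrow from these works the idea of treating extreme edges as small holes. The proof has four steps.
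\begin{enumerate}
\item A level-set argument controls the gradient and the current on a cluster of extreme edges by the gradient on the surrounding edges. It is related to Tim\'ar's proof of boundary connectivity \cite{Ti}.
\item We deduce Meyers estimates above a random scale, following \cite{CGQ,GQ}. Here this scale depends only on the location of the extreme edges, not on their values.
\item We replace the spectral gap by the coupling form, due to Marton \cite{Ma} and Dembo \cite{De}, of Talagrand's inequality \cite{Ta}. It compares a rare environment with a typical one. The resulting formula contains the corrector of the \emph{typical} environment only, so a fixed moment of the corrector gradient controls all moments of its averages. A buckling argument as in \cite{CGQ,JO} bounds that moment.
\item Outside an event of probability $e^{-p}$, the large clusters in a box of polynomial size have at most $p$ vertices in total. Estimating their effect directly gives the sharp exponents.
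\end{enumerate}

\subsection{Notation}
\begin{itemize}
\item $B_R$ is the Euclidean ball of $\Z^d$. Otherwise distances are taken in the supremum norm, $Q_r(x)=\{y:|y-x|\le r\}$, $Q_r=Q_r(0)$, and $A_\rho=Q_\rho\setminus Q_{\rho/2}$.
\item $\nabla$ and $\nabla^*$ are the forward and backward differences, and $\Delta=\nabla^*\cdot\nabla$. Vector fields are functions of the edges, and the edge $\{x,x+\vec e_i\}$ is located at $x$. The symbol $\fint$ denotes an average.
\item We fix $i$ and write $\phi=\phi_i$, $u=x_i+\phi$ and $q=a\nabla u$. A prime refers to a second environment $a'$. Stationary means shift-covariant.
\item For a field $F$ we put $\|F\|_{s,\rho}:=\rho^{d/2-d/s}\|F\|_{\ell^s}$ and, for dyadic $R\ge1$,
\[
[g]_R^2:=\|g\one_{Q_R}\|_{4,R}^2+\sum_{\rho>R\text{ dyadic}}\|g\one_{A_\rho}\|_{4,\rho}^2 .
\]
Then $\|g\|_{\ell^2}\lesssim[g]_R$, and $[g]_{R'}\lesssim(R'/R)^{d/4}[g]_R$ for $R'\ge R$.
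\item The constants $c,C$ and those implied by $\lesssim$ depend on $d$, $M$ and on exponents that have been fixed. The symbol $\la$ allows in addition a power of $\log p$.
\end{itemize}

\section{Structure of the proof}

Until Section \ref{sec:approx} we assume that $a\in[N^{-1},N]$ for some $N>M$. No constant depends on $N$, and Lemmas \ref{lem:cluster}, \ref{lem:radii} and \ref{lem:cacc} do not use it. The assumption provides three qualitative facts.
\begin{itemize}
\item Problems with finite energy, that is, with gradient in $\ell^2$, are well posed.
\item The corrector exists and $\nabla\phi$ has finite moments of all orders \cite[Theorem 1 and Corollary 1]{BMN}.
\item There is a set $\Omega_0$ of full measure such that $u-u'$ has finite energy whenever $a,a'\in\Omega_0$ differ on finitely many edges. To see this, let $\Omega_0$ be the set where the gradients of the massive correctors converge along a fixed sequence, and apply the energy estimate to their difference.
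\end{itemize}
All events are tacitly intersected with $\Omega_0$.

\subsection{Clusters and large-scale regularity}

An edge is \emph{good} if $a_e\in[M^{-1},M]$, and \emph{bad} otherwise. A vertex is bad if it belongs to a bad edge. A \emph{cluster} is a maximal set of bad vertices connected by steps of supremum norm one. Clusters are almost surely finite. An edge is \emph{free} if neither endpoint is bad.

For a finite set $K$, let $\partial K$ be the set of vertices at distance one from $K$. Let $E(K)$ be the set of edges with an endpoint in $K$, $E^\partial(K)$ the set of edges from $K$ to $\partial K$, and $\Sigma(K)$ the set of edges with both endpoints in $\partial K$. Each has $O(|K|)$ elements. If $K$ is a cluster, the edges of $E^\partial(K)$ are good and those of $\Sigma(K)$ are free. Every edge is either free or in $E(K)$ for exactly one cluster.

We call $v$ \emph{$K$-harmonic} if $\sum a\nabla v\cdot\nabla\chi=0$ for every finitely supported $\chi$ whose gradient vanishes outside $E(K)$. This condition involves only the conductances in $E(K)$.

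\begin{lemma}\label{lem:cluster}
If $K$ is finite, $v$ is $K$-harmonic and $e\in E(K)$, then
\[
|\nabla_ev|\le\sum_{\Sigma(K)}|\nabla v|,\qquad |a_e\nabla_ev|\le\sum_{E^\partial(K)}|a\nabla v| .
\]
\end{lemma}

Let $W(x)$ be the largest cardinality of a cluster that meets $Q_2(x)$, or $1$ if there is none. The next lemma is proved in Appendix \ref{app:radii}.

\begin{lemma}\label{lem:radii}
There is a stationary $\frac18$-Lipschitz field $\rd\ge64$ such that, for $r\ge\rd(x)$,
\begin{equation}\label{eq:rd}
\fint_{Q_{8r}(x)}W^{4d+6}\lesssim1,\qquad \max_{Q_{8r}(x)}W\le r/8 .
\end{equation}
For each $k>d$ there is a random radius $r_*$ such that, for $\rho\ge r_*$,
\begin{equation}\label{eq:rstar}
\fint_{Q_{16\rho}}\rd^k\lesssim1,\qquad \max_{Q_{16\rho}}\rd\le\rho/100 .
\end{equation}
The variables $W(0)$, $\rd(0)$ and $r_*$ exceed $r$ with probability at most $Ce^{-r^c}$, and they are bounded if there are no bad edges. Finally, let $Q$ be a cube, $\ell\ge\log|Q|$, and $L$ the union of the clusters that meet $Q$ and have at least $\ell$ vertices. Then $\P(|L|>p)\le e^{-p}$ for $p\ge1$.
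\end{lemma}

We treat gradient and flux together. Let $\theta=1$ or $\theta=a$, put $J=\theta\nabla u$, and for a finitely supported vector field $g$ set
\[
F_g(a):=\sum g\cdot J .
\]
We first move $g$ onto the free edges. Let $K$ be a cluster and $e\in E(K)$. By Lemma \ref{lem:cluster}, the linear form $\psi\mapsto\theta_e\nabla_e\psi$ on $K$-harmonic functions is bounded by $C|K|^2\|\nabla\psi\|_{\ell^2(\Sigma(K))}$. It is therefore given by $\sum\kappa_e\cdot\nabla\psi$ for a field $\kappa_e$ supported in $\Sigma(K)$, with $|\kappa_e|\lesssim|K|^2$. We take the $\kappa_e$ of minimal norm and set
\[
\tilde g:=\theta g\one_{\rm free}+\sum_K\sum_{e\in E(K)}g_e\kappa_e .
\]
This field is supported on free edges, and
\begin{equation}\label{eq:tilde}
\sum\tilde g\cdot\nabla\psi=\sum\theta g\cdot\nabla\psi
\end{equation}
whenever $\psi$ is $K$-harmonic for all clusters $K$ with $g\not\equiv0$ on $E(K)$.

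The \emph{potential} of a field $h\in\ell^2$ supported on free edges is the finite-energy function $v$ such that $\sum a\nabla v\cdot\nabla\psi=\sum h\cdot\nabla\psi$ for all finite-energy $\psi$. It is $K$-harmonic for every cluster, and $\sum a|\nabla v|^2\le M\|h\|_{\ell^2}^2$. With $v$ the potential of $\tilde g$, we define on edges
\[
V:=|\nabla v|+|a\nabla v|+g^\sharp,\qquad
g^\sharp:=\begin{cases}|g|&\text{on free edges},\\ |K|^{d+4}\sum_{E(K)}|g|&\text{on }E(K).\end{cases}
\]
Note that $V$ is subadditive in $g$.

\begin{proposition}\label{pr:meyers}
There is $t>2$ such that the following holds with $\nu:=\frac d2-\frac dt$, if $k$ in Lemma \ref{lem:radii} is large enough. For dyadic $\rho\ge r_*$ and $g$ supported in $Q_\rho$,
\begin{align}
\|V\one_{Q_{4\rho}}\|_{t,\rho}+\|\tilde g\|_{\ell^2}&\lesssim\|g\|_{4,\rho},\label{eq:near}\\
\|V\one_{A_{\rho'}}\|_{t,\rho'}&\lesssim(\rho/\rho')^\nu\|\tilde g\|_{\ell^2}\qquad\text{for dyadic }\rho'\ge8\rho.\label{eq:far}
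\end{align}
\end{proposition}

We fix such a $k$. Let $R_p$ be a dyadic number comparable to $C_1p^{C_1}$, with $C_1$ so large that $\P(r_*>R_p)\le e^{-p}$ for all $p\ge1$. If there are no bad edges, we take $R_p$ constant.

\subsection{Coupling, sensitivity, and moment bounds}

Our concentration tool is the following consequence of the coupling inequality of Marton and Dembo. A proof is included in Appendix \ref{app:coupling}.

\begin{lemma}\label{lem:coupling}
Let $p\ge1$, $\P(\cE)\ge e^{-p}$ and $\P(\cE')\ge\frac14$. Let $X$ and $Y$ be measurable maps from $\cE$ and $\cE'$, respectively, to the unit ball of $\ell^2$. Then there are $a\in\cE$ and $a'\in\cE'$ that differ on a finite set $D$ of edges, with
\[
\sum_{e\in D}\big(|X_e(a)|+|Y_e(a')|\big)\le32\sqrt p .
\]
\end{lemma}

It is paired with a deterministic estimate. Define the stationary field
\[
U(x):=\sum_y(1+|x-y|)^{-d-1}(|\nabla u|+|q|)(y).
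\]

\begin{lemma}\label{lem:sens}
If $a,a'\in\Omega_0$ differ on a finite set $D$, then
\[
|F_g(a)-F_g(a')|\lesssim\sum_{e\in D}U'(e)V(e),
\]
where $V$ is computed in the environment $a$ and $U'$ in the environment $a'$.
\end{lemma}

These give Gaussian bounds above the scale $R_p$.

\begin{proposition}\label{pr:gauss}
For $p\ge1$, dyadic $R\ge1$, and $J=\nabla u$ or $J=q$,
\[
\Big\|\sum g\cdot(J-\E J)\Big\|_p\lesssim\sqrt p\,(1+R_p/R)^{d/4}[g]_R .
\]
In particular, the sum converges in $L^p$ whenever $[g]_R<\infty$.
\end{proposition}

The sharp exponents come from the scales that are polynomial in $p$.

\begin{proposition}\label{pr:sharp}
Fix $k\ge1$. For $p\ge3$,
\begin{equation}\label{eq:osc}
\P\Big(\osc_{Q_{3p^k}}\phi>Cp\log^Cp\Big)\le Ce^{-p},\qquad \Big\|\osc_{Q_{3p^k}}\phi\Big\|_p\la p .
\end{equation}
Moreover, for every $g$ supported in $Q_{p^k}$,
\begin{equation}\label{eq:sharp}
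\Big\|\sum g\cdot\nabla\phi\Big\|_p\la p^{3/2}\|g\|_{\ell^2},\qquad
\Big\|\sum g\cdot(q-\E q)\Big\|_p\la p^{5/2}\|g\|_{\ell^2}.
\end{equation}
\end{proposition}

\section{Large-scale regularity}

\subsection{Proof of Lemma \ref{lem:cluster}}

Say that an edge \emph{crosses} the level $\xi$ if $\one_{v>\xi}$ takes different values at its endpoints. Suppose that no edge of $\Sigma(K)$ crosses $\xi$, and set $\omega:=\one_{E(K)}\nabla\one_{v>\xi}$.

All edges of a plaquette that meets $K$ belong to $E(K)\cup\Sigma(K)$, so $\omega=\nabla\one_{v>\xi}$ on such a plaquette. On all other plaquettes $\omega=0$. Hence $\omega$ is curl-free and $\omega=\nabla\chi$. Since $d\ge2$, the complement of a cube is connected, so we may take $\chi$ finitely supported. By $K$-harmonicity,
\[
\sum_{E(K)}a\nabla v\cdot\nabla\one_{v>\xi}=0 .
\]
Each edge that crosses $\xi$ contributes a positive term, so no edge of $E(K)$ crosses $\xi$. Thus every level crossed by $e$ is crossed by an edge of $\Sigma(K)$. Integrating in $\xi$ gives the first inequality.

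For the second one we may assume that both endpoints of $e$ are in $K$ and that $e$ crosses some level $\xi$. Test with $\chi=\one_{K\cap\{v>\xi\}}$. The edges inside $K$ contribute nonnegative terms, one of which is $|a_e\nabla_ev|$, and all remaining terms come from $E^\partial(K)$. \qed

\subsection{Caccioppoli estimates}

Given $v$, put $f(x):=\sum_j|\nabla_jv(x)|^2\one_{\{x,x+\vec e_j\}\text{ free}}$.

\begin{lemma}\label{lem:cacc}
There are $s,\delta\in(0,1)$ with the following property. Let $h$ be supported on free edges and $\nabla^*\cdot(a\nabla v-h)=0$ on $\Z^d$. For $r\ge\rd(x)$, and cubes centred at $x$ unless indicated,
\begin{align}
\fint_{Q_r}f&\lesssim\Big(\fint_{Q_{8r}}f^s\Big)^{1/s}+\fint_{Q_{8r}}|h|^2,\label{eq:rh}\\
\fint_{Q_r}f&\le\frac12\fint_{Q_{8r}}f+C\fint_{y\in Q_{3r}}\Big|\fint_{Q_{\delta r}(y)}\nabla v\Big|^2\qquad\text{if }h=0.\label{eq:comp}
\end{align}
\end{lemma}

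\begin{proof}
Let $\pi$ send each cluster to one of its vertices and fix all other vertices. Let $\eta_0$ be a $C/r$-Lipschitz cut-off for $Q_{3r/2}$ in $Q_{2r}$, and set $\eta=\eta_0\circ\pi$. By \eqref{eq:rd}, $\eta=1$ on $Q_{r+1}$, $\eta=0$ outside $Q_{3r-1}$, and $|\nabla\eta|\lesssim W/r$. The key point is that $\nabla\eta=0$ on bad edges.

Write $(\cdot)_e$ for the mean over the endpoints of $e$. Then
\begin{equation}\label{eq:leib}
\nabla_e(\eta^2(v-c))=(\eta^2)_e\nabla_ev+2\eta_e(v-c)_e\nabla_e\eta,\qquad \eta_e^2\le(\eta^2)_e .
\end{equation}
Set $s_0=\frac{2(d+1)}{d+2}$ and $s_1=\frac{2(d+1)}d$. Testing with $\eta^2(v-c)$, and using Young's inequality, H\"older's inequality and \eqref{eq:rd}, we get for every $c\in\R$
\begin{equation}\label{eq:cacc}
\fint_{Q_r}f\lesssim r^{-2}\fint_{Q_{3r}}W^2|v-c|^2+\fint_{Q_{3r}}|h|^2
\lesssim r^{-2}\Big(\fint_{Q_{3r}}|v-c|^{s_1}\Big)^{2/s_1}+\fint_{Q_{3r}}|h|^2 .
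\end{equation}
The function $v$ is $K$-harmonic for every cluster. With $s=\frac{2d+3}{2d+4}$, Lemma \ref{lem:cluster}, H\"older's inequality and \eqref{eq:rd} give
\begin{equation}\label{eq:ext}
\Big(\fint_{Q_{4r}}|\nabla v|^{s_0}\Big)^{2/s_0}\lesssim\Big(\fint_{Q_{8r}}W^{s_0}f^{s_0/2}\Big)^{2/s_0}\lesssim\Big(\fint_{Q_{8r}}f^s\Big)^{1/s}.
\end{equation}
Since $\frac1{s_0}-\frac1{s_1}=\frac1{d+1}$, the Poincar\'e--Sobolev inequality now yields \eqref{eq:rh}.

For \eqref{eq:comp} we use an intermediate scale, as in \cite{BK}. Let $v_\delta(y)=\fint_{Q_{\delta r}(y)}v$ with $\delta<\frac12$. Then $|v-v_\delta|$ is bounded by the convolution of $|\nabla v|$ with $C(1+|\cdot|)^{1-d}\one_{Q_{\delta r}}$. Young's convolution inequality gives
\[
r^{-1}\Big(\fint_{Q_{3r}}|v-v_\delta|^{s_1}\Big)^{1/s_1}\lesssim\delta^{\frac1{d+1}}\Big(\fint_{Q_{4r}}|\nabla v|^{s_0}\Big)^{1/s_0}.
\]
Apply the Poincar\'e--Sobolev inequality to $v_\delta$, insert both bounds in \eqref{eq:cacc}, use \eqref{eq:ext}, and choose $\delta$ small.
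\end{proof}

\subsection{Proof of Proposition \ref{pr:meyers}}

\emph{Step 1: Gehring's lemma.} Partition $\Z^d$ into \emph{cells}, the maximal dyadic cubes whose side is at most the minimum of $\rd$ on them. By the Lipschitz property, the side of a cell is comparable to $\rd$ on it. For a field $F$, let $\bar F$ be its average on each cell, viewed as a piecewise constant function on $\R^d$. For $v,h$ as in Lemma \ref{lem:cacc} and $H=|h|^2$, we claim that every cube $Q\subset\R^d$ satisfies
\[
\fint_Q\bar f\lesssim\Big(\fint_{CQ}\bar f^{\,s}\Big)^{1/s}+\fint_{CQ}\bar H .
\]
Suppose first that the side of $Q$ is at most the value of $\rd$ at its centre. Then each cell that meets $Q$ fills a fixed fraction of $2Q$, and the claim is immediate. Otherwise, all cells that meet a fixed dilate of $Q$ have side at most a constant times that of $Q$. The claim then follows from \eqref{eq:rh} and Jensen's inequality on each cell.

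By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi}, there is $\eps\in(0,\frac12]$ such that, for all cubes $Q$,
\begin{equation}\label{eq:gehring}
\Big(\fint_Q\bar f^{\,1+\eps}\Big)^{\frac1{1+\eps}}\lesssim\fint_{2Q}\bar f+\Big(\fint_{2Q}\bar H^{1+\eps}\Big)^{\frac1{1+\eps}} .
\end{equation}
We set $t=2+\eps$ and $\bar t=2+2\eps$.

\emph{Step 2: weights.} Let $\cM F(x):=\rd(x)^{2d+6}\max_{Q_{\rd(x)}(x)}|F|$. Lemma \ref{lem:cluster}, \eqref{eq:rd} and the bound $f\lesssim\rd^d\bar f$ give, for $h=\tilde g$,
\[
|\tilde g|\lesssim\cM g,\qquad V\lesssim\cM\bar f^{1/2}+\cM g .
\]
Let $\rho\ge r_*$ and $A\subset Q_{8\rho}$, and let $A^+$ be the $\rho/100$-neighbourhood of $A$. Bounding the maximum by a sum, we have $\sum_A(\cM F)^b\lesssim\sum_{A^+}\rd^C|F|^b$ for $2\le b\le4$. H\"older's inequality and \eqref{eq:rstar}, with $k$ large, then give
\begin{equation}\label{eq:weights}
\|\one_A\cM F\|_{b,\rho}\lesssim\|\one_{A^+}F\|_{b',\rho}\qquad\text{for }b<b'\text{ in }\{2,t,\bar t,4\}.
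\end{equation}

\emph{Step 3: conclusion.} The field $\tilde g$ is supported in $Q_{3\rho/2}$. By \eqref{eq:weights}, $\|\tilde g\|_{\ell^2}+\|\tilde g\|_{\bar t,\rho}\lesssim\|g\|_{4,\rho}$. By \eqref{eq:gehring} and the energy estimate, $\|\one_{Q_{5\rho}}\bar f^{1/2}\|_{\bar t,\rho}\lesssim\|g\|_{4,\rho}$. Another application of \eqref{eq:weights} proves \eqref{eq:near}.

Let $\rho'\ge8\rho$. Cover $A_{\rho'}^+$ by boundedly many cubes of side $\rho'/20$, on whose doubles $\bar H=0$. Then \eqref{eq:weights} and \eqref{eq:gehring} give
\[
\|V\one_{A_{\rho'}}\|_{t,\rho'}\lesssim\|h_1\|_{\ell^2},\qquad h_1:=\one_{\rm free}\one_{\Z^d\setminus Q_{\rho'/4}}\nabla v .
\]
If $\rho'<64\rho$, the energy estimate concludes. Otherwise let $v_1$ be the potential of $h_1$, and $f_1$ the corresponding density. By symmetry,
\[
\|h_1\|_{\ell^2}^2=\sum a\nabla v_1\cdot\nabla v=\sum\tilde g\cdot\nabla v_1\le\|\tilde g\|_{\ell^2}\Big(\sum_{Q_{3\rho}}\bar f_1\Big)^{1/2}.
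\]
Apply H\"older's inequality, and then \eqref{eq:gehring} on $Q_{\rho'/16}$, whose double does not see the source $h_1$. The last factor is at most $C(\rho/\rho')^{d/2-d/\bar t}\|h_1\|_{\ell^2}$. This proves \eqref{eq:far}. \qed

\section{Proof of Propositions \ref{pr:gauss} and \ref{pr:sharp}}

We use two elementary facts. First, suppose that $\P(|F|>\Psi(s))\le Ce^{-s}$ for $s\ge p$, where $\Psi(s)\le C(s/p)^C\Psi(p)$. Then $\|F\|_p\lesssim\Psi(p)$.

Second, for $x,y\in\Z^d$ there is a random simple path from $y$ to $x$ inside $Q_{C|x-y|}(x)$ with
\begin{equation}\label{eq:path}
\operatorname{Prob}(\text{the path visits }z)\lesssim(1+|z-x|)^{1-d}+(1+|z-y|)^{1-d}.
\end{equation}
To construct it, join $x$ and $y$ by discretized segments to a uniform point of $Q_{|x-y|}(x)$ and erase loops. Its mean oriented indicator $g$ obeys the bound \eqref{eq:path} and satisfies $\sum g\cdot\nabla\psi=\psi(x)-\psi(y)$ for all $\psi$. We call $g$ its \emph{flow}.

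\subsection{Proof of Lemma \ref{lem:sens}}

The function $w=u-u'$ has finite energy. It satisfies $\sum a\nabla w\cdot\nabla\psi=\sum(a'-a)\nabla u'\cdot\nabla\psi$ for finitely supported $\psi$, and by density for $\psi=v$. By \eqref{eq:tilde}, $F_g(a)=\sum\tilde g\cdot\nabla u$. Therefore
\[
F_g(a)-F_g(a')=\sum_D(a'-a)\nabla u'\cdot\nabla v+\Big(\sum\tilde g\cdot\nabla u'-F_g(a')\Big).
\]
The first sum is at most $\sum_D(|q'||\nabla v|+|\nabla u'||a\nabla v|)$.

In the bracket, a free edge $e$ contributes $g_e(\theta_e-\theta'_e)\nabla_eu'$. This vanishes outside $D$ and is at most $C|g_e|U'(e)$. A cluster $K$ of $a$ contributes
\[
\sum_{e\in E(K)}g_e\Big(\sum\kappa_e\cdot\nabla u'-\theta'_e\nabla_eu'\Big).
\]
If $E(K)\cap D=\emptyset$, then $u'$ is $K$-harmonic for $a$ and this vanishes. Otherwise pick $e_0\in E(K)\cap D$. On $E(K)\cup\Sigma(K)$ we have $|\nabla u'|+|q'|\lesssim|K|^{d+1}U'(e_0)$, so the contribution is at most $Cg^\sharp(e_0)U'(e_0)$. \qed

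\subsection{Proof of Proposition \ref{pr:gauss}}

Let $\tau=t/(t-2)$ be the exponent conjugate to $t/2$, and $\Theta:=\|U(0)\|_{2\tau}<\infty$. We first prove the estimate with an extra factor $\Theta$, and then show that $\Theta\lesssim1$.

\emph{Step 1: concentration.} Let $g\ne0$ be finitely supported and $R\ge R_p$. In this step $A_R$ stands for $Q_R$, and $\rho,\rho'\ge R$ are dyadic. Define the deterministic quantities
\[
c_{\rho'}:=\sum_\rho\min\Big(\frac\rho{\rho'},\frac{\rho'}\rho\Big)^\nu\|g\one_{A_\rho}\|_{4,\rho},\qquad \lambda:=c_\rho\rho^{-d/2}\ \text{ on }A_\rho .
\]
Then $\|\lambda\|_{\ell^2}^2\lesssim\sum c_\rho^2\lesssim[g]_R^2$. On the event $\{r_*\le R\}$, apply Proposition \ref{pr:meyers} to each piece $g\one_{A_\rho}$. By subadditivity, $\|V\one_{A_\rho}\|_{t,\rho}\lesssim c_\rho$ for all $\rho$. Young's inequality gives
\[
U'V\le\Theta(X+Y),\qquad X:=\lambda(V/\lambda)^{t/2},\qquad Y:=\lambda(U'/\Theta)^\tau .
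\]
Here $X$ depends only on $a$, and $\|X\|_{\ell^2}^2=\sum\lambda^{2-t}V^t\lesssim\sum c_\rho^2$ on $\{r_*\le R\}$. The field $Y$ depends only on $a'$, and $\E\|Y\|_{\ell^2}^2=\|\lambda\|_{\ell^2}^2$.

Let $m$ be a median of $F_g$, and set
\[
\cE=\{F_g>m+T,\ r_*\le R\},\qquad \cE'=\{F_g\le m,\ \|Y\|_{\ell^2}\le2\|\lambda\|_{\ell^2}\}.
\]
Then $\P(\cE')\ge\frac14$. If $\P(\cE)\ge e^{-p}$, Lemmas \ref{lem:coupling} and \ref{lem:sens} give $T\lesssim\Theta\sqrt p\,[g]_R$. The same applies to $-g$, so
\[
\P\big(|F_g-m|>C\Theta\sqrt p\,[g]_R\big)\le4e^{-p}\qquad\text{for }R\ge R_p .
\]
If $R<R_p$, we use $[g]_{R_p}\lesssim(R_p/R)^{d/4}[g]_R$. Integrating the tail, we obtain for all $p$ and $R$
\begin{equation}\label{eq:theta}
\|F_g-\E F_g\|_p\lesssim\Theta\sqrt p\,(1+R_p/R)^{d/4}[g]_R .
\end{equation}

\emph{Step 2: buckling.} Let $f$ be the density associated with $u$. For dyadic $R$ put
\[
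Z_R:=\sum_{\rho\ge R\text{ dyadic}}\Big(\fint_{y\in Q_{3\rho}}\Big|\fint_{Q_{\delta\rho}(y)}\nabla\phi\Big|^2\Big)^{1/2}.
\]
By \eqref{eq:theta} and stationarity, $\|Z_R\|_{8\tau}\lesssim\Theta R^{-d/2}$. For dyadic $\rho\ge\max(R,\rd(0))$, \eqref{eq:comp} gives
\[
\fint_{Q_\rho}f\le\frac12\fint_{Q_{8\rho}}f+C(1+Z_R)^2 .
\]
These averages are bounded in $\rho$ by the ergodic theorem. Iterating, we get $\sum_{Q_R}f\lesssim(R+\rd(0))^d(1+Z_R)^2$. By stationarity and the Cauchy--Schwarz inequality,
\[
R^d\,\E[f(0)^{2\tau}]\le\E\Big[\Big(\sum_{Q_R}f\Big)^{2\tau}\Big]\lesssim R^{2d\tau}(1+\Theta R^{-d/2})^{4\tau}.
\]
On the other hand, Lemma \ref{lem:cluster} gives $(|\nabla u|+|q|)(0)\lesssim W(0)^{d+3}\sum_y(1+|y|)^{-d-1}f(y)^{1/2}$. Hence
\[
\Theta\lesssim\|f(0)^{1/2}\|_{4\tau}\lesssim R^{d/2}+R^{-d/(4\tau)}\Theta .
\]
Choosing $R$ large, we conclude that $\Theta\lesssim1$. \qed

\medskip
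We record two crude consequences:
\begin{equation}\label{eq:crude}
\|U(0)\|_p\lesssim p^C,\qquad \|\phi(x)-\phi(0)\|_p\lesssim p^C\log(2+|x|).
\end{equation}
For the first, take $g$ supported on one edge. For the second, take the flow from $0$ to $x$ and split it into the parts closer to $0$ and closer to $x$. After recentring, each part satisfies $[\cdot]_1^2\lesssim\mu_d(x)$.

\subsection{Proof of Proposition \ref{pr:sharp}}

It suffices to prove tail bounds for large $p$. Let $R\ge\max(p^{k+2},R_p)$ be dyadic and bounded by a power of $p$, and let $\ell=\lceil\log|Q_{5R}|\rceil\la1$. Call a cluster \emph{small} if it has fewer than $\ell$ vertices. Let $L$ be the union of the other clusters that meet $Q_{5R}$. By Lemma \ref{lem:radii}, the event
\[
\mathcal G:=\{r_*\le R,\ |L|\le p\}
\]
has probability at least $1-2e^{-p}$. By \eqref{eq:crude} and a union bound, for $C$ large the event
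\[
\mathcal T:=\Big\{U(x)\le\log^C(R+|x|)\text{ for all }x,\quad \osc_{Q_R}\phi\le\ell^C\Big\}
\]
has probability at least $\frac34$.

\emph{Step 1: comparison with a typical environment.} Let $\cE\subset\mathcal G$ and $\cE'\subset\mathcal T$, with $\P(\cE)\ge e^{-p}$ and $\P(\cE')\ge\frac14$. For each $a\in\cE$ let $g$ be a field, depending measurably on $a$, that is supported in $Q_R$, vanishes on $E(L)$, and has $\|g\|_{\ell^2}\la1$. We claim that
\begin{equation}\label{eq:energy}
\sum a|\nabla v|^2\la1\qquad\text{on }\cE,
\end{equation}
and that there are $a\in\cE$ and $a'\in\cE'$ such that, for the field $g$ attached to $a$,
\begin{equation}\label{eq:compare}
|F_g(a)-F_g(a')|\la\sqrt p+p\max_{E(L)}\big(|\nabla v|+|a\nabla v|\big).
\end{equation}

Since $g$ touches only small clusters, $\|\tilde g\|_{\ell^2}+\|g^\sharp\|_{\ell^2}\la1$ and $g^\sharp=0$ on $E(L)$. This gives \eqref{eq:energy}. By Lemma \ref{lem:cluster}, the $\ell^2$ norm of $V$ on $Q_{4R}\setminus E(L)$ is $\la1$. By \eqref{eq:far}, its $\ell^2$ norm on $A_\rho$ is $\la(R/\rho)^\nu$ for $\rho\ge8R$. Hence the field
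\[
X:=\log^C(R+|\cdot|)\,V\,\one_{E(L)^c}
\]
satisfies $\|X\|_{\ell^2}\la1$. Apply Lemma \ref{lem:coupling} with $Y=0$, and then Lemma \ref{lem:sens}. The edges of $D\setminus E(L)$ contribute $\la\sqrt p$. There are $O(p)$ edges in $E(L)$, and $U'\la1$ on them. This proves \eqref{eq:compare}.

\emph{Step 2: well-connected points.} Let $a\in\mathcal G$, $x\in Q_{3p^k}$ and $n=\lceil p\ell^{d+1}\rceil$. For a cluster $K$, let $\hat K$ be the complement of the infinite nearest-neighbour component of $\Z^d\setminus K$. Its diameter is less than $|K|$. We claim that there is a vertex $x^+$ with
\begin{equation}\label{eq:xplus}
u(x^+)\ge u(x),\qquad |x^+-x|\le2n,\qquad \sum_{z\in L}(1+|x^+-z|)^{1-d}\lesssim\ell^{-1},
\end{equation}
which belongs to $\hat K$ for no small cluster $K$.

By the maximum principle, there is an infinite simple path from $x$ on which $u\ge u(x)$. For $1\le j\le n$ let $x_j$ be its first vertex at distance $j$ from $x$. If $x_j$ is in $\hat K$ for no small $K$, set $x_j^+=x_j$. Otherwise choose a small $K$ with $x_j\in\hat K$ and $\hat K$ maximal, and let $x_j^+\in\partial K$ be the next vertex of the path outside $\hat K$.

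Suppose that $x_j^+\in\hat K_1$ for another small cluster $K_1$. The set $K\cup\partial K$ is nearest-neighbour connected and disjoint from $K_1$, so it lies in $\hat K_1$. Then $\hat K\subsetneq\hat K_1$, contradicting maximality.

Finally, $|x_j^+-x_j|\le\ell$ and $|x_j-z|\ge\big|j-|z-x|\big|$. Therefore
\[
\frac1n\sum_{j=1}^n\sum_{z\in L}(1+|x_j^+-z|)^{1-d}\lesssim\frac{\ell^{d-1}p\log n}n\lesssim\ell^{-1},
\]
and one of the $x_j^+$ satisfies \eqref{eq:xplus}. In the same way each $y\in Q_{3p^k}$ has a companion $y^-$, with $u(y^-)\le u(y)$ in place of the first inequality.

\emph{Step 3: proof of \eqref{eq:osc}.} Suppose that $\cE=\mathcal G\cap\{\osc_{Q_{3p^k}}\phi>T\}$ has probability at least $e^{-p}$. For $a\in\cE$ choose $x,y$ with $\phi(x)-\phi(y)>T$, so that
\[
\phi(x^+)-\phi(y^-)\ge T-4n .
\]
All choices are made according to a fixed enumeration, and are thus measurable.

By \eqref{eq:path} and \eqref{eq:xplus}, the random path from $y^-$ to $x^+$ avoids $L$ with probability at least $\frac12$. Let $g$ be the flow of the path conditioned to do so. It is supported in $Q_R$, vanishes on $E(L)$, and has $\|g\|_{\ell^2}^2\lesssim\log R$. We take $\theta=1$.

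Let $v_0$ be the finite-energy solution of
\begin{equation}\label{eq:dipole}
\sum a\nabla v_0\cdot\nabla\psi=\psi(x^+)-\psi(y^-)\qquad\text{for all finite-energy }\psi .
\end{equation}
Since $x^+,y^-\notin\hat K$, it is $K$-harmonic for every small cluster $K$. So \eqref{eq:tilde} applies to $\psi=v-v_0$ and gives $\sum a|\nabla(v-v_0)|^2=0$. Thus $v$ solves \eqref{eq:dipole}.

Testing \eqref{eq:dipole} with $v$, $(v-v(x^+))_+$ and $(v(y^-)-v)_+$, and using \eqref{eq:energy}, we find
\[
\osc_{\Z^d}v=v(x^+)-v(y^-)=\sum a|\nabla v|^2\la1 .
\]
Testing with $v$ truncated to the interval between its values at the endpoints of an edge $e$, we find $|a_e\nabla_ev|\le1$. The right-hand side of \eqref{eq:compare} is therefore $\la p$. With $\cE'=\mathcal T$, its left-hand side is at least $T-4n-\ell^C$. Hence $T\la p$, which proves \eqref{eq:osc}.

\emph{Step 4: proof of \eqref{eq:sharp}.} Let $g_0$ be supported in $Q_{p^k}$ with $\|g_0\|_{\ell^2}=1$, and let $m$ be a median of $F_{g_0}$. Set
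\[
\cE=\mathcal G\cap\Big\{\osc_{Q_{3p^k}}\phi\le Cp\log^Cp\Big\}\cap\{F_{g_0}>m+T\},\qquad \cE'=\mathcal T\cap\{F_{g_0}\le m\},
\]
and suppose that $\P(\cE)\ge e^{-p}$. Apply Step 1 with $g=g_0\one_{E(L)^c}$. The clusters in $L$ have at most $p$ vertices. By Lemma \ref{lem:cluster}, the Cauchy--Schwarz inequality and \eqref{eq:energy}, we have $|\nabla v|+|a\nabla v|\la\sqrt p$ on $E(L)$. Thus $|F_g(a)-F_g(a')|\la p^{3/2}$.

On $E(L)\cap Q_{p^k}$, the oscillation bound gives $|\nabla u|\la p$, and the second inequality of Lemma \ref{lem:cluster} then gives $|q|\la p^2$. Moreover $|J'|\la1$ there, and $\sum_{E(L)}|g_0|\lesssim\sqrt p$. Altogether, $T\la p^{3/2}$ if $J=\nabla u$, and $T\la p^{5/2}$ if $J=q$. The same applies to $-g_0$, and \eqref{eq:sharp} follows by integrating the tail. \qed

\subsection{Removal of the truncation and proof of Lemma \ref{lem:exist}}\label{sec:approx}

For a general law let $a_N=\max(\min(a,N),N^{-1})$ with $N>M$. This field has the same bad edges as $a$, so all the bounds above hold for $(\phi_N,q_N)$ uniformly in $N$.

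For $N'>N$, centred stationary gradients are orthogonal to stationary divergence-free fields, so
\[
\E[(q_N-q_{N'})\cdot\nabla(\phi_N-\phi_{N'})]=0 .
\]
On $\{a_e\in[N^{-1},N]\}$, the term of the edge $e$ equals $a_e|\nabla_e(\phi_N-\phi_{N'})|^2$. The complementary event contributes $o(1)$ as $N\to\infty$, by \eqref{eq:crude}. Hence $\nabla\phi_N$ and $q_N$ are Cauchy in probability, and by \eqref{eq:crude} in every $L^p$. The limit solves the corrector equation and satisfies Propositions \ref{pr:gauss} and \ref{pr:sharp}.

For uniqueness, let $v$ be the difference of two correctors. Its density $f$ is stationary and integrable. Letting $r\to\infty$ in \eqref{eq:comp}, the ergodic theorem gives $\E f\le\frac12\E f$. So $f=0$, and $\nabla v=0$ by Lemma \ref{lem:cluster}.

Since $q\in L^2$, the usual Lax--Milgram construction provides $\nabla\sigma\in L^2$. It is unique because a stationary, integrable, centred harmonic function vanishes. For the same reason,
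\begin{equation}\label{eq:div}
\sum_k\nabla_k^*\sigma_{ijk}=q_{ij}-\E q_{ij}.
\end{equation}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor}}

Let $g=R^{d/2}|B_R|^{-1}\one_{B_R}\vec e_j$. In the norms below we round $R$ up to a dyadic number, so that $[g]_R\lesssim1$.

\emph{The corrector.} If $R\ge R_p$, or if there are no bad edges, Proposition \ref{pr:gauss} gives the bound $C\sqrt p$. If $R<R_p$ and $d\ge3$, we use \eqref{eq:sharp}. If $R<R_p$ and $d=2$, summation along lines gives $|\sum g\cdot\nabla\phi|\lesssim\osc_{Q_{R+1}}\phi$, and we use \eqref{eq:osc}.

For the corollary, take $R=R_p$. By \eqref{eq:osc} and stationarity, $\phi(x)-\phi(0)$ differs from $\fint_{Q_R(x)}\phi-\fint_{Q_R}\phi$ by a term whose $L^p$ norm is $\la p$. The latter difference equals $\sum g_1\cdot\nabla\phi$, where $g_1$ is the flow from $0$ to $x$ averaged over translations in $Q_R$. This field is supported in $Q_{C|x|+R}$ and bounded by $C(R+|\cdot|)^{1-d}+C(R+|\cdot-x|)^{1-d}$. It splits into two parts with $[\cdot]_R^2\lesssim\mu_d(x)$ after recentring, and Proposition \ref{pr:gauss} concludes. If $d\ge3$, a weak limit of $\phi(0)-\fint_{Q_r}\phi$ as $r\to\infty$ defines the stationary corrector.

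\emph{The flux corrector for $d=2$.} Identify $x$ with the plaquette whose lower left corner is $x$, and let $\bar q=\E q_i$. Note that $|\bar q|\lesssim1$ and $\bar q\cdot\vec e_i=\E[q_i\cdot\nabla u]>0$. By \eqref{eq:div}, the increment of
\[
u^*:=\sigma_{i12}+\bar q_1x_2-\bar q_2x_1
\]
across an edge $e$ is $\pm q_e$. Give the dual edge the conductance $1/a_e$. The flux of $u^*$ is then the rotation of $\nabla u$, which is divergence-free, and its expected energy is finite. By Lemma \ref{lem:exist}, $\sigma_{i12}$ is the corrector of the dual model in the direction $(-\bar q_2,\bar q_1)$. That model is i.i.d.\ and satisfies \eqref{eq:M}, so $\sigma$ obeys the same bounds as $\phi$.

\emph{The flux corrector for $d\ge3$.} For any $h$, split it at $Q_{R_p}$ and apply \eqref{eq:sharp} inside and Proposition \ref{pr:gauss} outside. This gives
\begin{equation}\label{eq:flux}
\Big\|\sum h\cdot(q-\E q)\Big\|_p\la p^{5/2}[h]_R\qquad\text{for }R\le R_p .
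\end{equation}
Let $G$ be the lattice Green function. Since $|\nabla G|\lesssim(1+|\cdot|)^{1-d}$, we have $[\nabla G]_1\lesssim1$. Therefore
\[
\sigma_{ijk}=\nabla_jG*(q_{ik}-\E q_{ik})-\nabla_kG*(q_{ij}-\E q_{ij})
\]
converges in $L^p$, is stationary and centred, and solves \eqref{eq:cor}. By \eqref{eq:flux} it satisfies the bound of the corollary.

Moreover $\sum g\cdot\nabla\sigma_{ijk}=\sum h\cdot(q-\E q)$, where $h$ is obtained by convolving $g$ with second differences of $G$. The discrete Calder\'on--Zygmund inequality gives $\|h\|_{\ell^4}\lesssim\|g\|_{\ell^4}$. The bound $|\nabla\nabla G|\lesssim(1+|\cdot|)^{-d}$ gives $|h(x)|\lesssim R^{d/2}|x|^{-d}$ outside $Q_{2R}$. Hence $[h]_R\lesssim1$, and we conclude by \eqref{eq:flux} and Proposition \ref{pr:gauss}. \qed

\section{Proof of Theorem \ref{th:low}}

In this section constants may depend on the law, and $i=1$. We bound from below the $L^p$ norms of finite linear combinations of values of $\nabla\phi$ or $q$. By Section \ref{sec:approx}, it is enough to do so for the truncated model, uniformly for large $N$.

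\subsection{Inserting a conductor}

Fix $k=20d\gamma$. Let $S$ be a connected set of $O(n)$ edges in $Q_{Cn}$. Let $a'$ have law $\P$, and obtain $a$ by resampling the edges of $S$ conditionally on $a_e>n^k$. For $n=\lfloor cp/\log p\rfloor$ with $c$ small, the law of $a$ has density at most $e^{p/2}$ with respect to $\P$.

Proposition \ref{pr:sharp} and Markov's inequality therefore apply to $a$, while \eqref{eq:crude} and Lemma \ref{lem:radii} apply to $a'$. For large $p$, the following hold with probability at least $\frac12$:
\begin{itemize}
\item[(i)] $\osc_{Q_{n^2}}\phi\la n$ and $|q|\le n^3$ on $S$, so that $\osc_Su\le n^{5-k}$;
\item[(ii)] on $Q_{n^2}$ we have $a'\le n^{k/2}$ and $W'+|\nabla u'|+\osc\phi'\la1$.
\end{itemize}
If $|F(a)|\ge T$ whenever (i) and (ii) hold, then $\|F\|_p\ge T/3$. We assume (i) and (ii) from now on.

If $d=2$, let $S$ be the boundary circuit of $Q_{n+1}$. By the maximum principle $u$ is constant inside, up to $n^{5-k}$, so $n|\fint_{B_n}\nabla\phi|\ge n/2$. This proves the claim for $\phi$. The same argument works in any direction and for the dual model, which proves the claim for $\sigma$.

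From now on $d\ge3$. The exponent $k_1$ below is chosen large, and the powers of $\log p$ hidden in $\la$ do not depend on it until it is fixed.

\subsection{The corrector: two meshes joined by a wire}

Choose integers $1\le b\le R$ with $R^{d-2}\sim n\log^{-k_1}n$ and $b^{d-1}\sim R^d/n$. The \emph{mesh} consists of the segments $[-R,R]\times\{y\}$, for $y\in b\Z^{d-1}\cap[-R,R]^{d-1}$, joined by a tree in the hyperplane $x_1=0$. It has $O(n)$ edges. Let $S$ be the union of the mesh, its translate by $n\vec e_1$, and the segment from $0$ to $n\vec e_1$. Let $c_0$ be a value of $u$ on $S$.

Take the cut-off $\eta$ from the proof of Lemma \ref{lem:cacc}, built for $a'$ at scale $2R$, and test the equation for $u$ with $\eta^2(u-c_0)$. By (i), the cross term in \eqref{eq:leib} contributes at most $1$ on $S$. Outside $S$ it lives on good edges, where $|\nabla\eta|\la1/R$ and $|u-c_0|\la n$. Hence $\sum_{Q_{2R}}a|\nabla u|^2\la R^{d-2}n^2$. The first inequality of Lemma \ref{lem:cluster}, applied to $u$ with $K$ a cluster of $a'$, gives
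\[
\sum_{Q_R}|\nabla u|^2\la R^{d-2}n^2 .
\]

Cover each cross-section of $Q_R$, with bounded overlap, by $(d-1)$-dimensional cubes of side comparable to $b$ that contain a point of the mesh. Since $d-1\ge2$, the effective resistance between two points of such a cube is $O(\log 2b)$. Therefore
\[
\fint_{Q_R}|u-c_0|^2\la1+\frac{b^{d-1}}{R^d}R^{d-2}n^2\la R^{d-2}n ,
\]
and the left-hand side is $o(n^2)$ if $k_1$ is large. The same holds around $n\vec e_1$. Writing $\phi_R(x)=\fint_{B_R(x)}\phi$, we get $|\phi_R(n\vec e_1)-\phi_R(0)|\ge n/2$. Hence
\begin{equation}\label{eq:mesh}
\|\phi_R(n\vec e_1)-\phi_R(0)\|_p\ge n/6 .
\end{equation}

Now return to the untruncated model and let $T=\sup_\rho\rho^{d/2}\|\nabla\phi_\rho\|_p$. Both $\phi_\rho$ and $\phi_{2\rho}$ differ from $(\phi_\rho)_{2\rho}=(\phi_{2\rho})_\rho$ by at most $CT\rho^{1-d/2}$ in $L^p$. Also $\phi_\rho(n\vec e_1)-\phi_\rho(0)\to0$ as $\rho\to\infty$. Summing over $\rho=2^jR$, we see that the left-hand side of \eqref{eq:mesh} is at most $CTR^{1-d/2}$. Thus $T\gtrsim nR^{d/2-1}\ga p^{3/2}$.

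\subsection{The flux corrector: a coiled wire}

Choose an integer $\rho$ with $m:=\rho^d\sim n\log^{-k_1}n$. A \emph{coil} is a simple path in $Q_{10\rho}$ from $-10\rho\vec e_1$ to $10\rho\vec e_1$, of length $O(m)$, which has at least $cm$ edges in $B_\rho$ and traverses all of them in the direction $+\vec e_1$.

To construct one, consider the planes parallel to $(\vec e_1,\vec e_2)$ whose other coordinates are even and in $[-\rho,\rho]$. In each, draw a clockwise square spiral with spacing $2$, centred at $(0,-3\rho)$, whose half-side decreases from $4\rho$ to $2\rho$. Only the upper sides of the spirals meet $B_\rho$. Join the spirals in series through the unused planes between them, and join the two free ends to $\pm10\rho\vec e_1$, all outside $B_\rho$.

Let $S$ be the segment from $0$ to $n\vec e_1$ with a coil inserted every $m$ steps. It is a simple path of length $O(n)$ which contains all but $o(n)$ points of the segment.

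\emph{Step 1: some edge of $S$ carries a large current.} The function $w=u-u'$ has finite energy, and $a\ge a'$ on $S$. Hence
\begin{equation}\label{eq:w}
\sum a'|\nabla w|^2=-\sum_S(a-a')\nabla u\cdot\nabla w\le\sum_S|q||\nabla u'|\la n\max_S|q| .
\end{equation}
By (i) and (ii), $w+x_1$ has oscillation $\la1$ on $S$. So the averages of $w$ over the points of $S$ in the first and in the last third of the segment differ by at least $n/2$.

Average the flows \eqref{eq:path} between these two sets, taken in a three-dimensional coordinate subspace that contains the axis. The result is supported in $Q_{Cn}$ and bounded by $Cn^{-1}(1+\operatorname{dist}(\cdot,\R\vec e_1))^{-1}$, so its squared $\ell^2$ norm is $O(n^{-1}\log n)$. By the Cauchy--Schwarz inequality, $\sum_{Q_{Cn}}|\nabla w|^2\ga n^3$.

If $K$ is a cluster of $a'$ with $E(K)\cap S=\emptyset$, then $w$ is $K$-harmonic and Lemma \ref{lem:cluster} applies to it. For the $O(n)$ other clusters, we apply the first inequality of that lemma to $u$ and use $|\nabla u'|\la1$. This gives $\sum_{Q_{Cn}}|\nabla w|^2\la\sum a'|\nabla w|^2+n$. With \eqref{eq:w} we obtain
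\[
\max_S|q|\ga n^2 .
\]

\emph{Step 2: little current leaves $S$.} We claim that $|q_e|\la n$ for $e\in Q_{Cn}\setminus S$. If $e$ is good, this follows from (i). If $|\nabla_eu|\le n^{-k/2}$, it follows from (ii). Otherwise $e$ lies inside a cluster $K$ of $a'$ and crosses a level $\xi$ outside the range of $u$ on $S$. By symmetry assume $u<\xi$ on $S$. Test the equation with $\one_{K\cap\{u>\xi\}}$, as in Lemma \ref{lem:cluster}. The edges of $E^\partial(K)$ that appear are not in $S$, so they are good, and the claim follows.

\emph{Step 3: conclusion.} By Step 2, the current along $S$ changes by $\la mn$ over $O(m)$ steps. Take $k_1$ large. In the coil nearest to the edge found in Step 1, the current then has constant sign and size $\ga n^2$. If $z$ is the centre of this coil, Step 2 also gives $|\fint_{B_\rho(z)}q\cdot\vec e_1|\ga n^2$.

There are at most $n$ coils and $n^{1/p}\lesssim1$. By stationarity, $\|\fint_{B_\rho}q\cdot\vec e_1\|_p\ga n^2$. By \eqref{eq:div} and $|\E q|\lesssim1$,
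\[
\Big\|\rho^{d/2}\fint_{B_\rho}\nabla\sigma\Big\|_p\ga m^{1/2}n^2\ga p^{5/2}.
\]
This completes the proof of Theorem \ref{th:low}. \qed

\appendix
\section{Proof of auxiliary results}

\subsection{Proof of Lemma \ref{lem:radii}}\label{app:radii}

Vertices of the same parity are bad independently, so $n$ given vertices are all bad with probability at most $(2d\eps_d)^{n/2}$. At most $C_d^n$ connected sets of $n$ vertices contain a given point. We choose $\eps_d$ such that $C_d(2d\eps_d)^{1/2}\le e^{-4}$. Then $W$ has exponential tails.

If $|L|=n$, then $L$ consists of at most $n/\ell$ clusters. There are at most $2^n$ choices for their sizes, and at most $|Q|^{n/\ell}\le e^n$ choices for a root in $Q$ for each of them. Hence $\P(|L|=n)\le e^{-2n}$, which gives the last assertion.

Call a stationary field $X\ge1$ \emph{quasi-local} if, for each $r\ge1$, there is a stationary field $0\le X_r\le r$ such that $X_r(0)$ depends only on the conductances in $Q_r$ and $\P(X(0)\ne X_r(0))\le Ce^{-r^c}$. The field $W$ is quasi-local. Given such an $X$ and $k\ge1$, let $X^*(x)$ be the smallest dyadic $r\ge1$ such that
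\[
\fint_{Q_\rho(x)}X^k\le2\E[X^k]\qquad\text{for all dyadic }\rho\ge r .
\]
We claim that $X^*$ is quasi-local.

For large $\rho$, let $r=\rho^{1/(d+2k)}$. Replacing $X$ by $X_r$ on $Q_\rho$ costs probability $C\rho^de^{-r^c}$, and changes $\E[X^k]$ by $o(1)$. Split $Q_\rho$ into $O(r^d)$ classes on which the values of $X_r$ are independent. By Hoeffding's inequality, the average of $X_r^k$ exceeds its mean by $\frac12$ with probability at most $Cr^d\exp(-c\rho^dr^{-d-2k})$. Thus $X^*$ has stretched exponential tails. A local approximation of $X^*$ at scale $r$ is obtained by using $X_{r/4}$ in its definition, and only the radii $\rho\le r/4$. This proves the claim.

Take $W^*$ with $k=4d+6$, and let $r_0\ge64$ be a large constant. As in \cite{GQ}, we pass to the Lipschitz minorant
\[
\rd(x):=\min_y\big(\max(W^*(y),r_0)+\tfrac18|x-y|\big).
\]
If $r\ge\rd(x)$, there is $y$ with $W^*(y)\le r$ and $Q_{8r}(x)\subset Q_{16r}(y)$. This gives the first bound in \eqref{eq:rd}. It implies $W\lesssim r^{d/(4d+6)}$ on $Q_{8r}(x)$, and hence the second bound if $r_0$ is large. Since $\rd\le r_0W^*$, the same argument gives \eqref{eq:rstar} with $r_*$ a large multiple of $(W^*)^*(0)$. If there are no bad edges, all these fields are constant. \qed

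\subsection{Proof of Lemma \ref{lem:coupling}}\label{app:coupling}

Choose an event $\cE_0$ that depends on finitely many conductances $a_1,\dots,a_n$ and satisfies $\P(\cE\triangle\cE_0)\le\P(\cE)/10$. Then $\P(\cE\,|\,\cE_0)\ge\frac89$, and the relative entropy of $\P(\cdot\,|\,\cE_0)$ with respect to $\P$ is at most $2p$.

Let $\mu$ be the law of one conductance, and $Z_j\mu$ the law of $a_j$ given $a_1,\dots,a_{j-1}$ under $\P(\cdot\,|\,\cE_0)$. Draw the pairs $(a_j,a_j')$ successively from the maximal coupling of $Z_j\mu$ and $\mu$. On the remaining edges let $a=a'$ be i.i.d.\ with law $\mu$. Then $a$ has law $\P(\cdot\,|\,\cE_0)$ and $a'$ has law $\P$. Moreover
\[
\P(a_j\ne a_j'\,|\,a)=\big(1-1/Z_j(a_j)\big)_+,\qquad
\P(a_j\ne a_j'\,|\,a',a_1,\dots,a_{j-1})=\big(1-Z_j(a_j')\big)_+ .
\]
For $z>0$ we have $(z-1)_+^2/z+(1-z)_+^2\le2(z\log z-z+1)$. By Jensen's inequality and the chain rule for entropy,
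\[
\sum_j\E\big[\P(a_j\ne a_j'\,|\,a)^2+\P(a_j\ne a_j'\,|\,a')^2\big]\le2\sum_j\E\int Z_j\log Z_j\,d\mu\le4p .
\]
Extend $X$ and $Y$ by zero. Conditioning on $a$ for the $X$ terms and on $a'$ for the $Y$ terms, the Cauchy--Schwarz inequality gives
\[
\E\sum_{e\in D}\big(|X_e(a)|+|Y_e(a')|\big)\le4\sqrt p .
\]
Since $\P(a\in\cE,\ a'\in\cE')\ge\frac89-\frac34>\frac18$, some pair in $\cE\times\cE'$ has the required property. \qed

\end{document}
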